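\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\bar b}
\allowdisplaybreaks

\begin{document}
\title{The optimal commitment in two-bidder rank-and-bid based auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A leader commits to a bidding strategy in a single-item auction, and a follower with a private value best responds. Wang and Tang posed this problem for rank-and-bid based auctions. They gave necessary conditions for optimality, and solved the first price and all-pay auctions for special distributions of the follower's value.

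We characterize the optimum for the whole class of auctions, with no smoothness or shape assumption on the distributions. We give a boundary value problem for two functions of the bid, prove that it always has a solution, and prove that every solution yields a globally optimal commitment. The optimal bid distribution is unique. The leader never bids above his value, contrary to an earlier claim, and he gains nothing by sending signals to the follower.

The proof relaxes the leader's problem to a linear program and builds an exact dual certificate from the boundary value problem. As applications we obtain a closed form for the all-pay auction with arbitrary distributions, and a closed form for every payment rule when the follower's density is weakly increasing.
\end{abstract}

\section{Introduction}

The rules of the first price auction are simple, but the game is hard to analyze when the bidders' values have different distributions. Its Bayes Nash equilibrium is described by a boundary value problem \cite{Lebrun} that has been integrated only in special cases \cite{KZ}. When one bidder can commit to his strategy in advance, even a necessary and sufficient condition of this kind has been missing. This paper supplies one. It covers rank-and-bid based auctions \cite{CH}, in which a bidder's payment depends only on his own bid and on whether he wins.

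\subsection{Commitment and related work}

Commitment to mixed strategies was studied by von Stengel and Zamir \cite{vSZ}, and by Conitzer and Sandholm \cite{CS}, who showed that the problem is NP-hard in general Bayesian games. Xu and Ligett \cite{XL} solved the first price auction with commonly known values, and described the piecewise form of the optimum in a Bayesian setting with discrete values. Rubinstein and Zhao \cite{RZ} use that description to study bidding against learning algorithms.

The closest work is that of Wang and Tang \cite{WT}, whose model we adopt.\footnote{See also the conference paper \cite{TWZ}. Our comparisons and statement numbers refer to the arXiv text \cite{WT}.} They assume densities on bounded intervals and differentiable payments. They encode a commitment by an \emph{equal-bid function} and derive necessary Lagrangian conditions for it (their Theorem 6.2). From these they solve the first price auction when the follower's value is uniform on $[0,m]$ (Theorem 6.3), and the all-pay auction when her density is weakly increasing (Theorem 6.6). For the first price auction with a follower uniform on a general interval, they show that the equal-bid function takes at most three values, under a condition on the leader's density.

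We use their equal-bid function, indexed by bids, and our function $\Lambda$ corresponds to the integral of their multiplier. The convex conjugate in Lemma~\ref{lem:linear} is a form of their envelope of equal-utility curves. The payment identity and the idea of ironing go back to Myerson \cite{Myerson}. Relaxing a first price auction to a one-parameter family of linear constraints is also the method of Bergemann, Brooks and Morris \cite{BBM}, for a different question.

\subsection{Our contributions}

Our main result is Theorem~\ref{thm:main}. It allows atoms, gaps, unbounded supports and nondifferentiable payments, and it says the following.
\begin{itemize}
\item An optimal commitment exists. It is obtained from any solution of two differential equations with explicit boundary conditions (Definition~\ref{def:system}).
\item All optimal commitments have the same bid distribution. So the equations are necessary as well as sufficient.
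\item No optimal commitment bids above the leader's value. This refutes Corollary 6.5 of \cite{WT}; we recompute its instance in Example~\ref{ex:over}.
\item Committing in addition to signals about his value or his bid does not help the leader. In general Bayesian games it can \cite{XFCDT}.
\end{itemize}

We do not integrate the equations in closed form for all data, but Section~\ref{sec:closed} treats three large families. The first is an arbitrary payment rule against a follower whose distribution function lies below its chord. This family contains all the solved cases of \cite{WT}, and it reduces their three values to two with no condition on the leader's density. The second is the first price auction against a follower with finitely many values, which reduces to finitely many equations with a unique solution. The third is the all-pay auction with arbitrary distributions.

\section{The settings}

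The leader (he) has value $V\ge0$ with distribution function $F_1$ and $0<\E V<\infty$. The follower (she) has an independent nonnegative value with distribution function $F$, where $F(0)=0$. Let $v(q)=\min\{x:F_1(x)\ge q\}$ for $0<q<1$, and $v(0)=v(0+)$. We write $V=v(U)$ with $U$ uniform on $(0,1)$. At an atom of $F_1$ the leader draws $U$ at random.

\begin{definition}
In a \emph{rank-and-bid based auction} the highest bid wins. A bidder who bids $b\ge0$ pays $p(b)$, and pays $w(b)$ in addition on winning. The functions $w,p$ are continuous, weakly increasing and zero at $0$, and $w+p$ is strictly increasing and unbounded.
\end{definition}

We name each bid by the winner's total payment, so that
\[ w(b)+p(b)=b. \]
Then $w$ and $p$ are Lipschitz and $w'+p'=1$ a.e. Since $w'=0$ a.e.\ on $\{w=0\}$,
\begin{equation}\label{eq:nondeg}
ww'+p'>0\quad\text{a.e.}
\end{equation}
The first price auction has $p=0$ and the all-pay auction has $w=0$.

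A \emph{commitment} specifies the distribution of the leader's bid $\beta$ given $V$. If $\beta$ has distribution function $R$, a follower of type $y$ who bids $t$ receives $R(t)(y-w(t))-p(t)$. Here we use the conventions of \cite{WT}.

\begin{assumption}
The follower wins ties, and submits her lowest best response.
\end{assumption}

Her payoff is upper semicontinuous on $[0,y]$, nonnegative at $0$ and nonpositive for $t>y$, so a lowest best response exists. A commitment is \emph{optimal} if it maximizes the leader's expected utility. The condition $F(0)=0$ cannot simply be dropped: against a follower whose value is always $0$, the leader would want the least positive bid.

\section{Approach sketch}

\subsection{Difficulties of the problem}
The leader's utility contains the product of his winning probability and his payment, and both depend on his entire strategy. So it is not clear that a stationary point is optimal, or that there is only one. Moreover, the equal-bid function must be monotone, and the Lagrangian equation for it can fail where that constraint binds.

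\subsection{Step one: a system that enforces monotonicity}
We replace that equation by a global maximization over the follower's types. This irons $F$, and it makes the equal-bid function monotone automatically (Section~\ref{sec:system}).

\subsection{Step two: a linear relaxation and its dual}
Every commitment satisfies one linear inequality for each bid level. We weight these inequalities by a measure taken from the system. The resulting bound separates over the leader's types, and the system's own commitment attains it. Uniqueness comes from the case of equality (Section~\ref{sec:opt}).

\section{The commitment system}\label{sec:system}

For real $r$ let
\[ \psi(r)=\max_{y\ge0}\,\bigl(rF(y)-y\bigr), \]
and let $Y(r)$ be the least maximizer. It exists because $F$ is upper semicontinuous and bounded. The function $\psi$ is nonnegative, weakly increasing and $1$-Lipschitz, and for $r\le0$ the only maximizer is $0$. Call a type \emph{active} if it is a maximizer for some $r$. At active types $F$ touches its concave envelope. Proofs omitted from this section are in the appendix.

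\begin{lemma}\label{lem:active}
(1) For $r\ge0$, every maximizer $y$ satisfies $y\le rF(y)\le r$.

(2) $Y$ is weakly increasing, and the maximizer is unique for all but countably many $r$.

(3) Let $0\le y<y'$. If $y$ is active then $yF(y')\le y'F(y)$. If $y'$ is active then $F(y)<F(y')$.
\end{lemma}

\begin{definition}\label{def:system}
A \emph{solution of the commitment system} consists of $\bb\in(0,\infty]$ and locally absolutely continuous functions $Q:(0,\bb)\to[0,1)$ and $\Lambda:(0,\bb)\to(0,\infty)$ with the following properties. Put
\[ \rho(b)=\frac{v(Q(b))-w(b)}{\Lambda(b)},\qquad g(b)=Y(\rho(b)),\qquad q_0=Q(0+). \]
Almost everywhere $g>w$ and
\begin{equation}\label{eq:ode}
Q'=\frac{Qw'+p'}{g-w},\qquad \Lambda'=-\frac{F(g)w'+p'}{g-w}.
\end{equation}
At the upper end, $Q(\bb-)=1$ and $\Lambda(\bb-)=0$. At the lower end,
\begin{equation}\label{eq:lower}
q_0=0\qquad\text{or}\qquad v(q_0)F(y)\le\Lambda(0+)\,y\ \text{ for all }y>0.
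\end{equation}
\end{definition}

We set $Q(0)=q_0$, and $Q=1$, $\Lambda=0$ on $[\bb,\infty)$. The commitment \emph{associated} with a solution is $\beta=s(U)$, where
\[ s(q)=\min\{b\ge0:Q(b)\ge q\}. \]
Thus $Q$ is the distribution function of the leader's bid, and $q_0$ is the probability that he bids zero. The function $g$ is the equal-bid function: $b$ is a best response of type $g(b)$.

\begin{example}\label{ex:unif}
Take the first price auction with both values uniform on $[0,1]$. Then $Y(r)=0$ for $r\le1$ and $Y(r)=1$ for $r>1$. A solution is $g=1$, $Q(b)=q_0/(1-b)$, $\Lambda=\ln(1/Q)$ and $\bb=1-q_0$, where $q_0=\ln(1/q_0)\approx0.567$. This is the commitment found in \cite{WT}.
\end{example}

\begin{lemma}\label{lem:prop}
Every solution has the following properties on $(0,\bb)$.

(1) $\rho$ is strictly increasing, $g$ is positive and weakly increasing, and $\Lambda'<0$ a.e. As measures,
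\begin{equation}\label{eq:rho}
\Lambda\,d\rho=d(v\circ Q)+\frac{w'\,(\psi(\rho)+w)+\rho\,p'}{g-w}\,db.
\end{equation}

(2) $Q(b)w(b)+p(b)=\int_{(0,b]}g\,dQ$, and $g(b)\ge b$.

(3) Fix $y_*$ with $F(y_*)\ge1/2$. There are positive, weakly increasing functions $c,\delta$ on $(0,\infty)$, depending only on $y_*$ and $v(1/2)$, such that
\[ c(b)(1-Q(b))\le\Lambda(b)\le\min\Bigl\{\ln\frac1{Q(b)},\ \frac{v(Q(b))}{b}\Bigr\},\qquad g(b-)-w(b)\ge\delta(b). \]
The last inequality also holds at $b=\bb$ if $\bb<\infty$.
\end{lemma}

\begin{theorem}\label{thm:exist}
The commitment system has a solution.
\end{theorem}

\begin{lemma}\label{lem:win}
Under the associated commitment, $dQ$-almost every positive bid $b$ wins with probability $F(g(b))$.
\end{lemma}

\begin{proof}
The payoff of type $y$ is continuous in her bid $t$. By Lemma~\ref{lem:prop}(2) it equals $q_0y+\int_{(0,t]}(y-g)\,dQ$ for $t<\bb$, and it equals $y-t$ for $t\ge\bb$. Let $0<b<\bb$ with $Q(b)>0$. By \eqref{eq:ode}, $Q(t)<Q(b)$ for all $t<b$. So a type $y>g(b)$ strictly prefers $b$ to every lower bid. If instead $y\le g(b')$ for some $b'<b$, her payoff is weakly decreasing beyond $b'$, and she bids at most $b'$. Hence the winning probability lies between $\sup_{b'<b}F(g(b'))$ and $F(g(b))$. These differ for only countably many $b$, and $Q$ has no positive atom.
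\end{proof}

\section{Optimality and uniqueness}\label{sec:opt}

\subsection{Linear constraints on a commitment}

Consider any commitment, with bid distribution $R$. Put $\eta(0)=0$ and
\[ \eta(b)=\sup\{y\ge0:\text{type $y$ has a best response below }b\}\qquad(b>0). \]
The function $\eta$ is weakly increasing, and a bid $b$ wins with probability at most $F(\eta(b))$.

\begin{lemma}\label{lem:linear}
For every $t>0$,
\begin{equation}\label{eq:linear}
\E\bigl[\eta(\beta)\one_{\beta\le t}\bigr]\le R(t)w(t)+p(t).
\end{equation}
In particular $\eta(\beta)$ is finite almost surely.
\end{lemma}

\begin{proof}
Let $u(y)$ be the best payoff of type $y$, and put $G(q)=\sup_{y\ge0}(qy-u(y))$ on $[0,1]$. Then $G$ is convex and weakly increasing, and $G(0)=0$. Since every type can bid $t$, we have $G(R(t))\le R(t)w(t)+p(t)$ for all $t\ge0$. In particular $G$ is finite on $[0,1)$. If $t'$ is a best response of type $y$, then for all $q$
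\[ G(q)\ge qy-u(y)\ge G(R(t'))+(q-R(t'))\,y. \]
Now let $R^{-1}(q)=\min\{b:R(b)\ge q\}$ for $0<q<1$. If $t'<R^{-1}(q)$ then $R(t')<q$, so the right derivative of $G$ satisfies $y\le G'_+(R(t'))\le G'_+(q)$. Hence $\eta(R^{-1}(q))\le G'_+(q)$. Integrating over $0<q<R(t)$ bounds the left side of \eqref{eq:linear} by $G(R(t))$.
\end{proof}

\subsection{The dual certificate}

Fix a solution of the system. We weight the constraints \eqref{eq:linear} by the measure $\mu=-d\Lambda$, which has a positive density on $(0,\bb)$. For $x,y\ge0$ and $b>0$ define
\begin{gather*}
C(b)=\int_0^b w\,d\mu,\qquad
\ell_x(y,b)=F(y)(x-w(b))-p(b)-\Lambda(b)y-C(b),\\
\Phi(x)=\sup_{y\ge0,\ b>0}\ell_x(y,b).
\end{gather*}
For $x=v(Q(b))$, the system chooses $g(b)$ to maximize $\ell_x$ in $y$ alone. The key fact is that $(g(b),b)$ then maximizes $\ell_x$ in both variables.

\begin{lemma}\label{lem:dual}
The function $C$ is finite, and the following hold.

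(1) If $0<b<\bb$ and $x=v(Q(b))$, then $\Phi(x)=\ell_x(g(b),b)$.

(2) $0\le\Phi(x)\le x$. If $q_0>0$ and $x\le v(q_0)$, then $\Phi(x)=0$.

(3) If $\ell_x(y,b)=\Phi(x)$, then $b\le\bb$ and $y\ge g(b-)>0$. If moreover $b<\bb$, then $y\le g(b+)$.
\end{lemma}

\begin{proof}
Until finiteness is proved, let $C$ denote any primitive of $-w\Lambda'$ on $(0,\infty)$. By \eqref{eq:ode}, for $b\in(0,\bb)$ outside a null set that does not depend on $y$,
\begin{align}
\partial_b\ell_x(y,b)&=-F(y)w'-p'+\frac{(F(g)w'+p')(y-w)}{g-w}\nonumber\\
&=\frac{p'\,(y-g)+w'\,\bigl(yF(g)-gF(y)\bigr)+ww'\,\bigl(F(y)-F(g)\bigr)}{g-w}.\label{eq:sign}
\end{align}
If $y$ is active, then by Lemma~\ref{lem:active}(3) and \eqref{eq:nondeg} this has exactly the sign of $y-g(b)$.

Let $M_x(b)=\sup_y\ell_x(y,b)$. On $(0,\bb)$ we have $M_x=\Lambda\psi(r_x)-p-C$ with $r_x=(x-w)/\Lambda$, so $M_x$ is locally absolutely continuous. For fixed $b$, the function $\ell_x(Y(r_x(b)),\cdot)$ touches $M_x$ from below at $b$. Hence $M_x'(b)$ is given a.e.\ by \eqref{eq:sign} with $y=Y(r_x(b))$. Now $r_x(b)-\rho(b)$ has the sign of $x-v(Q(b))$, and $Y$ is weakly increasing. Therefore, almost everywhere,
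\begin{equation}\label{eq:peak}
M_x'\ge0\ \text{ where }v(Q)\le x,\qquad M_x'\le0\ \text{ where }v(Q)\ge x.
\end{equation}
So for $x=v(Q(b))$ the maximum of $M_x$ over $(0,\bb)$ is attained at $b$. Since $M_x\ge-p-C$, the function $C$ is bounded below near $0$. Thus $\int_0^bw\,d\mu$ is finite, and from now on $C(0+)=0$.

If $\bb<\infty$ and $b\ge\bb$, then
\[ M_x(b)=(x-w(b))^+-p(b)-C(\bb)\le M_x(\bb)\le\liminf_{t\uparrow\bb}M_x(t), \]
because $M_x$ is a supremum of continuous functions. So $\Phi(x)=\sup_{(0,\bb)}M_x$ for every $x$, and (1) follows.

For (2), note that $\ell_x\le x$, and that $\ell_x(0,b)\to0$ as $b\downarrow0$. Suppose $q_0>0$ and $x\le v(q_0)$. Then $\Lambda(0+)$ is finite by Lemma~\ref{lem:prop}(3). By \eqref{eq:peak} and \eqref{eq:lower}, $\Phi(x)=M_x(0+)=\Lambda(0+)\,\psi(x/\Lambda(0+))=0$.

For (3), first let $b<\bb$. Then $y$ is active. By \eqref{eq:sign}, a slightly larger bid would increase $\ell_x$ if $y>g(b+)$, and a slightly smaller bid would do so if $y<g(b-)$. Now let $b\ge\bb$. We have $p(b)+C(b)>0$ by \eqref{eq:nondeg}, so $\ell_x(y,b)\ge0$ forces $x>w(b)$. Maximality in $y$ gives $F(y)=1$, and then maximality in $b$ gives $b=\bb$. By Lemma~\ref{lem:active}(3) no active type exceeds $y$, so $y\ge g(\bb-)$.
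\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every rank-and-bid based auction, every $F_1$ with $0<\E V<\infty$ and every $F$ with $F(0)=0$, the commitment system has a solution. For any solution the following hold.
\begin{enumerate}
\item The associated commitment $s(U)$ is optimal. Its utility is $\E\Phi(V)+\int_0^\infty\Lambda(b)\,db$.
\item Every optimal commitment has bid distribution $Q$. Hence all solutions have the same $Q$, and up to null sets $s(U)$ is the only optimal commitment that is a weakly increasing function of $U$.
\item In every optimal commitment, almost surely $\beta=0$ or $\beta<V$.
\item The leader cannot do better by also committing to a signal, arbitrarily correlated with $(V,\beta)$, that the follower sees before she bids.
\end{enumerate}
\end{theorem}

\begin{proof}
A solution exists by Theorem~\ref{thm:exist}.

(1) Take any commitment, and let $\pi(x,b)$ be the leader's expected utility when he has value $x$ and bids $b$. For $b>0$ with $\eta(b)<\infty$, his winning probability lies in $[0,F(\eta(b))]$. So
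\begin{align}
\pi(x,b)&\le C(b)+\max\bigl\{\ell_x(0,b),\ \ell_x(\eta(b),b)+\Lambda(b)\eta(b)\bigr\}\nonumber\\
&\le\Phi(x)+C(b)+\Lambda(b)\eta(b)\nonumber\\
&=\Phi(x)+\int\bigl[w(t)\one_{b>t}+\eta(b)\one_{b\le t}\bigr]\,\mu(dt).\label{eq:point}
\end{align}
The final bound also holds for $b=0$, where $\pi$ and the integral vanish. Take expectations, and use Tonelli's theorem and \eqref{eq:linear}:
\begin{align}
\E\pi(V,\beta)&\le\E\Phi(V)+\int\bigl[w(t)(1-R(t))+R(t)w(t)+p(t)\bigr]\,\mu(dt)\nonumber\\
&=\E\Phi(V)+\int t\,\mu(dt)=\E\Phi(V)+\int_0^\infty\Lambda(b)\,db.\label{eq:bound}
\end{align}

Now let $\beta=s(U)$, and put $g(0)=0$. If $U\le q_0$, then $\beta=0$ and $\Phi(V)=0$ by Lemma~\ref{lem:dual}(2). If $U>q_0$, then $0<\beta<\bb$ and $V=v(Q(\beta))$. By Lemmas~\ref{lem:win} and~\ref{lem:dual}(1), $\pi(V,\beta)$ therefore equals \eqref{eq:point} almost surely, with $g$ in place of $\eta$. With the same replacement, \eqref{eq:linear} is an equality on $(0,\bb)$ by Lemma~\ref{lem:prop}(2). So $s(U)$ attains the bound \eqref{eq:bound}. In particular the bound is at most $\E V$, hence finite.

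(2) An optimal commitment must attain \eqref{eq:point} almost surely, and \eqref{eq:linear} for $\mu$-almost every $t$. By right continuity, \eqref{eq:linear} is then an equality for all $t\in(0,\bb)$. Lemma~\ref{lem:dual}(3) gives $\ell_x(0,b)<\Phi(x)$, so equality in \eqref{eq:point} with $b>0$ forces $\ell_x(\eta(b),b)=\Phi(x)$. Thus, almost surely on $\{\beta>0\}$,
\[ \beta\le\bb,\qquad \eta(\beta)\ge g(\beta-),\qquad\text{and}\quad\eta(\beta)\le g(\beta+)\ \text{ if }\beta<\bb. \]
Suppose $R$ has an atom at some $b>0$; then $b\le\bb$. Subtract the equality \eqref{eq:linear} at $t\uparrow b$ from the inequality at $b$. This gives $\eta(b)\le w(b)$, which contradicts $g(b-)>w(b)$. So $R$ has no positive atom. Consequently $R(\bb-)=1$, and $\eta(\beta)=g(\beta)$ almost surely.

The equality \eqref{eq:linear} now says that $(g-w)\,dR=R\,dw+dp$ on $(0,\bb)$. Since $g-w\ge\delta$, the function $R$ is locally absolutely continuous there, and $D=R-Q$ satisfies $D'=Dw'/(g-w)$. So $D^2$ is weakly increasing. It tends to $0$ at $\bb$, hence $R=Q$.

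(3) By the proof of (2), almost surely on $\{\beta>0\}$ we have $\beta<\bb$ and $\pi(V,\beta)\ge\Lambda(\beta)g(\beta)>0$. If $z$ is the winning probability of the bid $\beta$, then $\pi(V,\beta)=z(V-w(\beta))-p(\beta)\le z(V-\beta)$. So $\beta<V$.

(4) The derivation of \eqref{eq:bound}, with $\Phi$ and $\Lambda$ fixed, is valid for any joint distribution of value and bid. Apply it conditionally on the signal and average. The right side is unchanged.
\end{proof}

In Example~\ref{ex:unif} we have $\Phi(x)=(x-q_0)^+$ and $\int\Lambda=2q_0-1$. The optimal utility is $(1-q_0)^2/2+2q_0-1\approx0.228$.

\section{Solving the system}\label{sec:closed}

In this section $\gamma(q)=g(s(q))$ for $q>q_0$, and $\gamma(q)=0$ for $q\le q_0$. This is the equal-bid function indexed by the leader's quantile.

\subsection{General bid-based payment}

\begin{theorem}\label{thm:chord}
Suppose $F(m)=1$ and $F(y)\le y/m$ for all $y\ge0$. For any payment rule and any $F_1$, put
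\[ I(q)=\int_0^{(1-q)m}\frac{db}{m-w(b)}. \]
Then $q_0=\inf\{q\in(0,1):v(q)>mI(q)\}$. The optimal commitment bids $0$ for $q\le q_0$, and for $q>q_0$ it bids the root $s$ of $qw(s)+p(s)=m(q-q_0)$.
\end{theorem}

\begin{proof}
Here $Y(r)=0$ for $r\le m$ and $Y(r)=m$ for $r>m$. So every solution has $g=m$ and $\rho>m$. Lemma~\ref{lem:prop}(2) gives $Qw+p=m(Q-q_0)$, which is the stated equation for the bid, and $\bb=(1-q_0)m$. By \eqref{eq:ode}, $\Lambda(0+)=I(q_0)$, and this is finite because $m>w(\bb)$. From $\rho(0+)\ge m$ we get $v(q)\ge mI(q_0)>mI(q)$ for $q>q_0$. From \eqref{eq:lower} with $y=m$ we get $v(q)\le mI(q_0)\le mI(q)$ for $0<q\le q_0$.
\end{proof}

The hypothesis holds for every weakly increasing density on an interval, in particular for every uniform distribution. It also holds when the follower's value is known.

\subsection{First price auction}

Write $\lambda(q)=\Lambda(s(q))$. For $q>q_0$ the system becomes
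\begin{equation}\label{eq:fpa}
s(q)=\frac1q\int_0^q\gamma(t)\,dt,\qquad
\lambda(q)=\int_q^1\frac{F(\gamma(t))}{t}\,dt,\qquad
\gamma(q)=Y\Bigl(\frac{v(q)-s(q)}{\lambda(q)}\Bigr).
\end{equation}
In the setting of Theorem~\ref{thm:chord} we get $I(q)=\ln(1/q)$ and $s(q)=m(1-q_0/q)^+$.

\begin{example}\label{ex:over}
Corollary 6.5 of \cite{WT} asserts that the leader overbids in the following instance. The follower's value is uniform on $[0,10]$, and the leader's density is $2/3$ on $(0,1]$ and $1/3$ on $(1,2]$. By Theorem~\ref{thm:chord}, $3q_0-1=10\ln(1/q_0)$, so $q_0\approx0.855$. The leader starts to bid at value $v(q_0)\approx1.565$, and his highest bid is only $10(1-q_0)\approx1.449$. His utility is about $0.148$. The cutoff $1.3386$ used in \cite{WT} does lead to overbidding, but it earns about $0.105$ and is not optimal.
\end{example}

Next let $F$ have finite support. Let $0=y_0<y_1<\dots<y_k$ be the values of $Y$, that is, the vertices of the concave envelope of $F$. Put $z_j=F(y_j)$, $r_j=(y_j-y_{j-1})/(z_j-z_{j-1})$ and $r_{k+1}=\infty$. Then $Y=y_j$ on $(r_j,r_{j+1}]$ for $j\ge1$.

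\begin{theorem}
If $v$ is continuous, there is exactly one sequence $0<t_1<\dots<t_k<t_{k+1}=1$ with
\[ v(t_j)-\frac1{t_j}\sum_{i=1}^{j-1}y_i(t_{i+1}-t_i)=r_j\sum_{i=j}^kz_i\ln\frac{t_{i+1}}{t_i}\qquad(j=1,\dots,k). \]
The optimal commitment is $s(q)=\frac1q\int_0^q\gamma$, where $\gamma=0$ on $(0,t_1]$ and $\gamma=y_j$ on $(t_j,t_{j+1}]$.
\end{theorem}

\begin{proof}
Take a solution of the system. The coefficient in $Q'=Q/(g-b)$ is locally bounded, and it is bounded near $0$ because $g\ge y_1$. So $q_0>0$. The function $\rho$ is continuous and strictly increasing, and $\rho(0+)=r_1$ by $g>0$ and \eqref{eq:lower}. Also $\bb\le y_k$. Near $\bb$ we have $\Lambda=O(\bb-b)$, while $\Lambda\,d\rho\ge(b/y_k)\,db$ by \eqref{eq:rho}. Hence $\rho\to\infty$. Let $t_1=q_0$, and for $j\ge2$ let $t_j$ be the value of $Q$ where $\rho=r_j$. The stated equations follow from \eqref{eq:fpa}.

Conversely, given such a sequence, define $\gamma$ as stated, and define $s,\lambda$ by the first two formulas of \eqref{eq:fpa}. Then $r=(v-s)/\lambda$ satisfies $r(t_j)=r_j$, and on $(t_j,t_{j+1})$
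\[ \lambda\,dr=dv+\frac{rz_j-y_j+s}{q}\,dq. \]
Since $r_jz_j\ge y_j$ and $s>0$, the function $r$ is strictly increasing there. So $\gamma=Y(r)$, and $Q=s^{-1}$, $\Lambda=\lambda\circ Q$ solve the system with $q_0=t_1$. By Theorem~\ref{thm:main}, $s$ is optimal and unique, and $s$ determines the $t_j$.
\end{proof}

\subsection{All-pay auction}

\begin{theorem}
For all $F_1$ and $F$, the optimal commitment in the all-pay auction and its utility are
\[ s(q)=\int_0^qY\Bigl(\frac{v(t)}{1-t}\Bigr)dt\qquad\text{and}\qquad\int_0^1(1-q)\,\psi\Bigl(\frac{v(q)}{1-q}\Bigr)dq. \]
\end{theorem}

\begin{proof}
With $w=0$, \eqref{eq:ode} gives $\Lambda=1-Q$. So $\gamma(q)=Y(v(q)/(1-q))$ for $q>q_0$. For $0<q\le q_0$ both sides vanish, by \eqref{eq:lower}. Lemma~\ref{lem:prop}(2) gives $s(q)=\int_0^q\gamma$. The utility is $\int_0^1(vF(\gamma)-s)\,dq=\int_0^1(vF(\gamma)-(1-q)\gamma)\,dq$.
\end{proof}

For example, if $F(y)=1-e^{-y}$ then $Y(r)=\ln\max\{r,1\}$, so the optimal equal-bid function is not a step function.

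\begin{thebibliography}{99}
\bibitem{BBM} D.~Bergemann, B.~Brooks and S.~Morris. First-price auctions with general information structures: implications for bidding and revenue. \emph{Econometrica} 85(1):107--143, 2017.
\bibitem{CH} S.~Chawla and J.~D. Hartline. Auctions with unique equilibria. In \emph{ACM EC}, 2013.
\bibitem{CS} V.~Conitzer and T.~Sandholm. Computing the optimal strategy to commit to. In \emph{ACM EC}, 2006.
\bibitem{KZ} T.~R. Kaplan and S.~Zamir. Asymmetric first-price auctions with uniform distributions: analytic solutions to the general case. \emph{Economic Theory} 50(2):269--302, 2012.
\bibitem{Lebrun} B.~Lebrun. First price auctions in the asymmetric $N$ bidder case. \emph{International Economic Review} 40(1):125--142, 1999.
\bibitem{Myerson} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research} 6(1):58--73, 1981.
\bibitem{RZ} A.~Rubinstein and J.~Zhao. Strategizing against no-regret learners in first-price auctions. arXiv:2402.08637, 2024.
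\bibitem{TWZ} P.~Tang, Z.~Wang and X.~Zhang. Optimal commitments in asymmetric auctions with incomplete information. In \emph{ACM EC}, pages 197--211, 2016.
\bibitem{vSZ} B.~von Stengel and S.~Zamir. Leadership with commitment to mixed strategies. CDAM Research Report LSE-CDAM-2004-01, 2004.
\bibitem{WT} Z.~Wang and P.~Tang. Optimal commitments in auctions with incomplete information. arXiv:1502.07431, 2015.
\bibitem{XFCDT} H.~Xu, R.~Freeman, V.~Conitzer, S.~Dughmi and M.~Tambe. Signaling in Bayesian Stackelberg games. In \emph{AAMAS}, 2016.
\bibitem{XL} Y.~Xu and K.~Ligett. Commitment in first-price auctions. \emph{Economic Theory} 66, 2018.
\end{thebibliography}

\appendix
\section{Appendix: omitted proofs}

\subsection*{Proof of Lemma~\ref{lem:active}}

(1) Compare $y$ with $0$.

(2) Let $y,y'$ be maximizers for $r,r'$, where $0\le r<r'$. Adding the two optimality inequalities gives $F(y')\ge F(y)$. Then $y'-y\ge r(F(y')-F(y))\ge0$. So the sets of maximizers are ordered, and only countably many of them contain two points.

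(3) If $y$ is a maximizer for $r\ge0$, multiply $y'-y\ge r(F(y')-F(y))$ by $F(y)$ and use $rF(y)\ge y$. This gives $y'F(y)\ge yF(y')$. If $y'$ is a maximizer for $r'$, then $r'(F(y')-F(y))\ge y'-y>0$. \qed

\subsection*{Proof of Lemma~\ref{lem:prop}}

(1) Almost everywhere $g>0$, so $\rho>0$ and $F(g)>0$ by Lemma~\ref{lem:active}(1). Hence $Q'\ge0$ and $\Lambda'<0$ a.e. The function $\rho$ is left continuous and locally of bounded variation. Differentiating $\Lambda\rho=v(Q)-w$ and using $\rho F(g)-g=\psi(\rho)$ gives \eqref{eq:rho}. The density in \eqref{eq:rho} is positive a.e.\ by \eqref{eq:nondeg}. So $\rho$ is strictly increasing. Thus $g$ is weakly increasing, and positive everywhere.

(2) By \eqref{eq:ode}, $(Qw+p)'=gQ'$, which gives the identity. If $Q(b)>0$, then $bQ(b)\le Q(b)w(b)+p(b)\le g(b)Q(b)$. If $Q(b)=0$, then $p(b)=0$, so $g(t)>w(t)=t$ for a.e.\ $t<b$. In both cases $g(b)\ge b$.

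(3) Let $c(b)=\frac12\min\{1,b/y_*\}$. Then $F(g(b))\ge c(b)$. This is clear if $g(b)\ge y_*$, and otherwise it follows from Lemma~\ref{lem:active}(3) and $g(b)\ge b$. By \eqref{eq:ode},
\[ -\Lambda'\ge\frac{F(g)}{g-w}\ge cQ',\qquad\text{and}\qquad-\Lambda'\le\frac1{g-w}\le\frac{Q'}{Q}\ \text{ where }Q>0. \]
Integrating from $b$ to $\bb$ gives $c(1-Q)\le\Lambda\le\ln(1/Q)$. Also $b\le g\le\rho\le v(Q)/\Lambda$. The two upper bounds together give $\Lambda(b)\le L(b):=\max\{\ln2,\ v(1/2)/b\}$.

Let $b\le\bb$ be finite and put $e=g(b-)-w(b)\ge0$. We may assume $e<\infty$. For $t<b$ we have $g(t)-w(t)\le e+b-t$. Therefore
\[ L(b/2)\ge\Lambda(b/2)\ge c(b/2)\int_{b/2}^b\frac{dt}{e+b-t}. \]
It follows that $e\ge\delta(b):=\frac b2\exp\bigl(-L(b/2)/c(b/2)\bigr)$. \qed

\subsection*{Proof of Theorem~\ref{thm:exist}}

\paragraph{Step 1: the regular case.}
Assume that $F(n)=1$ for some $n$, that $w$ is continuously differentiable, and that $p'\ge\varepsilon>0$. Let $K$ be the convex hull of the compact set $\{(z,y):0\le y\le n,\ 0\le z\le F(y)\}$. The maximum of $rz-y$ over $K$ is $\psi(r)$. By Lemma~\ref{lem:active}(2), for all but countably many $r>0$ it is attained only at $(F(Y(r)),Y(r))$. The only point of $K$ with $y=0$ is the origin.

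For a measurable map $(z,\gamma):(0,1)\to K$, define $s(q)\ge0$ by
\[ qw(s(q))+p(s(q))=G(q):=\int_0^q\gamma, \]
and put
\[ J(z,\gamma)=\int_0^1\bigl[z\,(v-w(s))-p(s)\bigr]\,dq. \]
No monotonicity is imposed. These maps form a convex, weak-$*$ sequentially compact subset of $L^\infty$. Along a weak-$*$ convergent sequence, $G$ and $s$ converge pointwise and boundedly. Since $v\in L^1$, the values of $J$ converge too. So $J$ has a maximizer $(z,\gamma)$. For this maximizer put
\[ a=qw'(s)+p'(s),\qquad\kappa=\frac{zw'(s)+p'(s)}{a},\qquad\lambda(q)=\int_q^1\kappa,\qquad r=\frac{v-w(s)}{\lambda}. \]
Then $\max\{q,\varepsilon\}\le a\le1$ and $\varepsilon\le\kappa\le1/a$. The function $s$ is Lipschitz, with $s'=(\gamma-w(s))/a$.

The derivative of $J$ in a feasible direction $(\dot z,\dot\gamma)$ is
\[ \int_0^1\Bigl[\dot z\,(v-w(s))-\kappa\int_0^q\dot\gamma\Bigr]dq=\int_0^1\lambda\,(r\dot z-\dot\gamma)\,dq, \]
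and it is at most $0$. We may move toward any point of a countable dense subset of $K$, on any measurable set of quantiles. Hence
\begin{equation}\label{eq:foc}
rz-\gamma=\psi(r)\quad\text{a.e.}
\end{equation}

Let $q_0=\max\{q:G(q)=0\}$. Almost everywhere on $(0,q_0)$ we have $\gamma=z=s=0$, so $\psi(v/\lambda)=0$. Since $v/\lambda\to\infty$ at $1$, it follows that $q_0<1$. If $q_0>0$, left continuity gives $\psi(v(q_0)/\lambda(q_0))=0$.

Differentiating $\lambda r=v-w(s)$ and using \eqref{eq:foc},
\[ \lambda\,dr=dv+\frac{w'(s)(\psi(r)+w(s))+rp'(s)}{a}\,dq\ \ge\ \frac{rp'(s)}{a}\,dq. \]
So $r\exp\bigl(-\int_0^qp'(s)/(a\lambda)\bigr)$ is weakly increasing. Every right neighborhood of $q_0$ contains a set of positive measure on which $\gamma>0$, and there $r>0$ by \eqref{eq:foc}. Hence $r$ is positive and strictly increasing on $(q_0,1)$. It takes each of the countably many exceptional values at most once. So, after a change on a null set, $\gamma=Y(r)$ and $z=F(\gamma)$ on $(q_0,1)$, and $\gamma=z=0$ on $(0,q_0]$.

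In particular $\gamma$ is weakly increasing. Thus $G(q)\le q\gamma(q)$, which gives $\gamma-w(s)\ge p(s)>0$ on $(q_0,1)$. So $s$ maps $(q_0,1)$ onto $(0,s(1))$ with a locally Lipschitz inverse $Q$. With $\bb=s(1)$ and $\Lambda=\lambda\circ Q$, the formulas for $s'$ and $\lambda'=-\kappa$ become \eqref{eq:ode}. The upper boundary conditions are immediate, and \eqref{eq:lower} was shown above.

\paragraph{Step 2: passing to a limit.}
For general data, choose continuously differentiable $w_n$ with $w_n(0)=0$, $0\le w_n'\le1-1/n$ and $w_n'\to w'$ a.e. Put $p_n(b)=b-w_n(b)$. Let $F_n=F$ on $[0,n)$ and $F_n=1$ on $[n,\infty)$. By Lemma~\ref{lem:active}(1), the corresponding $Y_n$ equals $Y$ on $(-\infty,n)$. Step 1 gives solutions $(Q_n,\Lambda_n)$, which we extend by $(1,0)$ beyond their top bids.

Lemma~\ref{lem:prop}(3) holds for all $n$ with the same $c$ and $\delta$. So on each $[b,\infty)$ with $b>0$, the functions $Q_n,\Lambda_n$ are uniformly bounded and $1/\delta(b)$-Lipschitz. Along a subsequence they converge locally uniformly on $(0,\infty)$ to monotone functions $Q,\Lambda$ with
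\[ c\,(1-Q)\le\Lambda\le\ln(1/Q). \]
Thus $\Lambda(b)=0$ exactly when $Q(b)=1$. Let $\bb=\inf\{b>0:Q(b)=1\}\in[0,\infty]$ and $q_0=Q(0+)$.

\paragraph{Step 3: the boundary conditions.}
Suppose $q_0>0$, and take $0<q<q'<q_0$. For each $b>0$ we have $Q_n(b)>q'$ for large $n$, so $s_n(q')\to0$. Since $(q'-q)\gamma_n(q)\le G_n(q')\le s_n(q')$, also $\gamma_n(q)\to0$, and hence $F_n(\gamma_n(q))\to0$. By \eqref{eq:foc}, for almost every $q$ and all $n$ and $y$,
\[ \bigl(v(q)-w_n(s_n(q))\bigr)F_n(y)-\lambda_n(q)\,y\le v(q)F_n(\gamma_n(q)). \]
Because $\kappa_n(t)\le1/t$, we have $\lambda_n(q)\le\Lambda_n(b)+\ln(Q_n(b)/q)$ for large $n$. Let $n\to\infty$, then $b\downarrow0$, then $q\uparrow q_0$. We obtain
\[ v(q_0-)F(y)\le\Lambda(0+)\,y\qquad\text{for all }y>0. \]
If $\bb=0$, then $q_0=1$ and $\Lambda=0$, and this contradicts $v(1-)>0$. So $\bb>0$, and \eqref{eq:lower} holds by left continuity of $v$.

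If $\bb<\infty$, the upper boundary conditions hold by continuity. Let $\bb=\infty$, and suppose $Q<q<1$ everywhere. Lemma~\ref{lem:prop}(3) gives $c(b)(1-q)\le\Lambda(b)\le v(q)/b$ in the limit, which fails for large $b$. So $Q\to1$, and therefore $\Lambda\to0$.

\paragraph{Step 4: the differential equations.}
Define $\rho$ and $g$ from $Q,\Lambda$ as in Definition~\ref{def:system}, and fix a compact interval in $(0,\bb)$. There is a constant $N$ such that $g_n\le\rho_n\le N$ and $\Lambda_n\le N$ on it for all large $n$. Then $Q_n'\ge Q_n/N$, so $Q$ is strictly increasing where it is positive. The function $v$ is continuous at $0$ and has only countably many jumps. Hence $\rho_n\to\rho$ outside a countable set.

By \eqref{eq:rho} and $\rho_n\ge b\ge p_n$, the function $\rho_n-(w_n^2+p_n^2)/(2N^2)$ is weakly increasing. Since $w^2+p^2$ is strictly increasing, $\rho$ is strictly increasing outside that countable set. Consequently, for all but countably many $b$, the monotone functions $Y$ and $F\circ Y$ are both continuous at $\rho(b)$. So $g_n\to g$ and $F_n(g_n)\to F(g)$ a.e., and $g-w\ge\delta>0$ a.e. The right sides of \eqref{eq:ode} therefore converge boundedly a.e., and the integrated equations pass to the limit. \qed

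\end{document}
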